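\documentclass[12pt]{amsart}
\usepackage{amssymb,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\Ga}{\Gamma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Th}{\mathbf{\Theta}}
\newcommand{\elaw}{\stackrel{d}{=}}

\begin{document}

\title[Infinite divisibility of free stable distributions]
{A short proof of the classical infinite divisibility of free stable distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hasebe, Simon and Wang proved that the free strictly $\al$-stable laws are
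classically infinitely divisible for $\al\le 1$, and that the symmetric ones
are not for $\al>1$. We deduce both statements from the signs of the
coefficients of one Lagrange series. In the one-sided case there is a single
change of sign, which splits the random variable into a constant, an
exponential variable and a mixture of exponentials. In the symmetric case a
non-positive coefficient prevents the characteristic function from staying
positive. The whale shape of the one-sided densities follows as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

This note is about the behaviour of the free stable distributions under
classical convolution. For a real random variable $\X$, let
$G(z)=\E[(z-\X)^{-1}]$ be its Cauchy transform on the upper half-plane
$\CC^+$. The function $F=1/G$ maps $\CC^+$ into itself and has a right inverse
$w\mapsto w+\phi(w)$ on a truncated cone. The function $\phi$, called the
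Voiculescu transform, determines the law of $\X$. Up to scaling, the free
strictly stable laws are those for which
\begin{equation}\label{Voi}
\phi(w)\;=\;-e^{\ii\pi\al\rho}\,w^{1-\al},
\end{equation}
where either $\al\in(0,1]$ and $\rho\in[0,1]$, or $\al\in(1,2]$ and
$\rho\in[1-1/\al,1/\al]$. See \cite{BV,BP} for this classification and
\cite{HK} for the choice of parameters. We write $\X_{\al,\rho}$ for a random
variable with transform (\ref{Voi}), $G_{\al,\rho}$ for its Cauchy transform,
and $\X_\al=\X_{\al,1}$. Note that (\ref{Voi}) gives
$\X_{\al,1-\rho}\elaw-\X_{\al,\rho}$. All powers are principal, and
independence and infinite divisibility (ID) are always meant in the classical
sense.

Our aim is an elementary proof of the following result of Hasebe, Simon and
Wang, which is Theorem 1 in \cite{HSW}.

\begin{theorem}\label{Main}
{\em (a)} If $\al\in(0,1]$ and $\rho\in[0,1]$, then $\X_{\al,\rho}$ is {\em ID}.

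{\em (b)} If $\al\in(1,2]$, then $\X_{\al,1/2}$ is not {\em ID}.
\end{theorem}

The heart of (a) is the case $\al<1$, $\rho=1$. The proof in \cite{HSW} starts
from the fractional moments computed by Haagerup and M\"oller \cite{HM}. They
yield the independent factorization
\begin{equation}\label{Kanter}
\X_\al\;\elaw\;\U^{1-1/\al}\times\K_\al,
\end{equation}
with $\U$ uniform on $(0,1)$ and $\K_\al$ the random variable of Kanter
\cite{Ka}. A theorem of Jedidi and Simon \cite{JS} says that $\K_\al$ has a
completely monotonic (CM) density on its support. From this one shows that
$\X_\al$ is a translated mixture of Gamma laws of shape $2$, and such mixtures
are ID by Kristiansen's solution \cite{Kr} of a conjecture of Steutel. Part (b)
is obtained in \cite{HSW} by expressing the characteristic function as a Wright
function and applying the asymptotics of \cite{Wr}.

Later work offers two ways around Kristiansen's theorem. One can combine the
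whale shape of the density, established in \cite{HSW}, with the description of
whale-shaped functions by Kwa\'snicki and Simon \cite[Theorem 1.13]{KS}. One
can also apply to (\ref{Kanter}) a recent result of Wang
\cite[Section 2]{Wa}, by which the independent product of a positively
translated mixture of exponentials and a generalized Gamma convolution is ID.
Both routes still need (\ref{Kanter}) and the theorem of Jedidi and Simon.

The proof below uses none of these results. We solve the equation for the
Cauchy transform by Lagrange inversion. For $\al<1$, Euler's reflection formula
then turns the oscillating factor in the series of the density into a square,
so that the coefficients change sign only once. This leads directly to
$$\X_\al\;\elaw\;\text{constant}\;+\;\text{exponential}\;+\;\text{mixture of exponentials},$$
with independent summands. For $\al>1$, the same Lagrange series with index
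$1/\al$ is the Laplace transform of the characteristic function, and one of its
coefficients has the wrong sign.

Theorem \ref{Main} is proved in Section \ref{Proofs}, starting from
(\ref{Voi}) and using only textbook facts. The origin of the individual steps
is indicated in Remark \ref{Credit}. In Section \ref{Further} we recover, in a
few lines each, the whale shape of the density of $\X_\al$ and the CM property
for $\K_\al$. We do not revisit the results of \cite{HSW} on the Thorin class,
on the bell shape, or on the non-strictly $1$-stable laws.

\section{Proof of the main result}\label{Proofs}

\subsection{Preliminaries}

By the definition of $\phi$, the identity $F(z)+\phi(F(z))=z$ holds on an open
subset of $\CC^+$, and hence on all of $\CC^+$ by analyticity. Multiplying by
$G=G_{\al,\rho}$, we get
\begin{equation}\label{Eq}
zG(z)\;=\;1-e^{\ii\pi\al\rho}\,G(z)^\al,\qquad z\in\CC^+.
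\end{equation}
This is an instance of the trinomial equation $u=1-\xi u^\gamma$ with
$\gamma>0$. By Lagrange's inversion formula applied to $u-1$, its solutions
$(\xi,u)$ close enough to $(0,1)$ are given by $u=\Phi_\gamma(\xi)$, where
\begin{equation}\label{Lag}
\Phi_\gamma(\xi)\;=\;1+\sum_{n\ge1}a_n(\gamma)(-\xi)^n,\qquad
a_n(\gamma)\;=\;\frac1n\binom{\gamma n}{n-1}
\;=\;\frac{\Ga(1+\gamma n)}{n!\,\Ga(2-(1-\gamma)n)}\cdot
\end{equation}
As usual, $1/\Ga$ vanishes at the non-positive integers. When $\al<1$ we set
$$\be=1-\al\qquad\text{and}\qquad b=\al\,\be^{\be/\al}.$$

\begin{lemma}\label{Series}
Let $\al\in(0,1)$ and $\rho\in[0,1]$. The series $\Phi_\al(\xi)$ converges for
$|\xi|<b^{-\al}$, and
$$G_{\al,\rho}(z)\;=\;z^{-1}\,\Phi_\al(e^{\ii\pi\al\rho}z^{-\al}),\qquad z\in\CC^+,\ |z|>b.$$
\end{lemma}

\begin{proof}
For $\be n>1$, the reflection formula gives
$|a_n(\al)|\le\Ga(1+\al n)\Ga(\be n-1)/n!$. By Stirling's formula, the $n$-th
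root of this bound tends to $\al^\al\be^\be=b^\al$. Now take $z=\ii y$ with
$y\to+\infty$. Then $u=zG_{\al,\rho}(z)\to1$, and (\ref{Eq}) reads
$u=1-e^{\ii\pi\al\rho}z^{-\al}u^\al$. Hence the formula holds for large $y$,
and it extends by analyticity.
\end{proof}

Let $\LL$ denote a unit exponential variable. We shall need the classical
theorem of Goldie \cite{Go} and Steutel \cite{St}. Steutel's proof is short
enough to be recalled.

\begin{lemma}\label{GS}
If $\Th>0$ is independent of $\LL$, then $\LL/\Th$ is {\em ID}.
\end{lemma}

\begin{proof}
Weak limits of ID laws are ID \cite[Lemma 7.8]{Sa}, so we may assume that $\Th$
takes finitely many values $t_1<\dots<t_k$, with probabilities $p_j>0$. The
Laplace transform $\sum_j p_jt_j/(\lambda+t_j)$ of $\LL/\Th$ is a rational
function with numerator of degree $k-1$, and it changes sign between
consecutive poles. Its zeros $-s_j$ thus satisfy $t_j<s_j<t_{j+1}$. By
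Frullani's integral, it equals
$$\frac{\prod_{j<k}(1+\lambda/s_j)}{\prod_{j\le k}(1+\lambda/t_j)}
=\exp\bigg(-\int_0^\infty(1-e^{-\lambda x})
\Big[e^{-t_kx}+\sum_{j<k}(e^{-t_jx}-e^{-s_jx})\Big]\frac{dx}{x}\bigg).$$
The square bracket is positive, so this is a L\'evy--Khintchine formula.
\end{proof}

\subsection{Proof of Theorem \ref{Main}}

\subsubsection{The case $\al<1$ and $\rho=1$}

We first read off the support and the density from Lemma \ref{Series}.

\begin{lemma}\label{Density}
One has $\X_\al>b$ almost surely and $\E[(\X_\al-b)^{-1}]<\infty$. The density
of $\X_\al$ is the absolutely convergent series
\begin{equation}\label{f}
f(x)\;=\;\sum_{n\ge1}c_n\,\Ga(1+\al n)\,x^{-\al n-1},\quad x>b,
\qquad\text{where}\quad c_n\;=\;\frac{\sin(\pi\be n)}{\pi\,n!\,\Ga(2-\be n)}\cdot
\end{equation}
\end{lemma}

\begin{proof}
The map $w\mapsto w+(-w)^\be$ has positive derivative on
$(-\infty,-\be^{1/\al})$ and sends this interval onto $(-\infty,b)$. Its
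inverse $R$ is therefore real-analytic on $(-\infty,b)$, with
$R<-\be^{1/\al}$. As $x\to-\infty$, the quantity $u=x/R(x)$ tends to $1$ and
satisfies $u=1-(-x)^{-\al}u^\al$. Hence $1/R(x)=x^{-1}\Phi_\al((-x)^{-\al})$
near $-\infty$. On the other hand, Lemma \ref{Series} says that
$G_{\al,1}(z)=z^{-1}\Phi_\al((-z)^{-\al})$ for $z\in\CC^+$ with $|z|>b$. By the
identity theorem, $G_{\al,1}$ extends analytically across the whole half-line
$(-\infty,b)$, where it takes the real values $1/R$. By Stieltjes inversion,
$\X_\al\ge b$ almost surely, and
$$\E[(\X_\al-x)^{-1}]\;=\;-1/R(x)\;<\;\be^{-1/\al},\qquad x<b.$$
Letting $x\uparrow b$ proves the first two assertions.

Since $-e^{\ii\pi\al}=e^{-\ii\pi\be}$, Lemma \ref{Series} also shows that
$G_{\al,1}$ extends continuously to $(b,\infty)$, with boundary values
$x^{-1}+\sum_{n\ge1}a_n(\al)\,e^{-\ii\pi\be n}x^{-\al n-1}$. Stieltjes
inversion now gives (\ref{f}).
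\end{proof}

The key observation is that, by the reflection formula
$1/\Ga(1-s)=\Ga(s)\sin(\pi s)/\pi$,
\begin{equation}\label{Key}
(1-\be n)\,c_n\;=\;\frac{\Ga(\be n)\,\sin^2(\pi\be n)}{\pi^2\,n!}\;\ge\;0,\qquad n\ge1.
\end{equation}

\begin{proposition}\label{Split}
The function $m(t)=\sum_{n\ge1}c_nt^{\al n}$ has a unique zero $\tau$ in
$(0,\infty)$, and
$$\X_\al\;\elaw\;b\;+\;\frac{\LL_1}{\tau}\;+\;\frac{\LL_2}{\Th},$$
where $\LL_1,\LL_2,\Th$ are independent, $\LL_1$ and $\LL_2$ are copies of
$\LL$, and $\Th$ has density $e^{-bt}(t^{-1}-\tau^{-1})\,m(t)$ on $(0,\infty)$.
\end{proposition}

\begin{proof}
The absolute convergence of (\ref{f}) implies that the series $m(t)$ converges
for all $t>0$ and that
$$f(x)\;=\;\int_0^\infty e^{-xt}\,m(t)\,dt,\qquad x>b,$$
the integral being absolutely convergent. By (\ref{Key}), every term of
$$t^{-\al/\be}\,m(t)\;=\;\sum_{n\ge1}c_n\,t^{(\al/\be)(\be n-1)}$$
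is non-increasing in $t$. The first term is strictly decreasing and tends to
$+\infty$ as $t\to0$. Any term with $\be n>1$ and $\be n\notin\mathbb{Z}$ tends
to $-\infty$ as $t\to\infty$, and such terms exist because $0<\be<1$. So the
sum decreases from $+\infty$ to $-\infty$. Therefore $m$ has a unique zero
$\tau$, and $(1-t/\tau)\,m(t)>0$ for $t\ne\tau$. It follows that
\begin{equation}\label{h}
h(x)\;:=\;f(x)+\frac{f'(x)}{\tau}\;=\;\int_0^\infty e^{-xt}\,(1-t/\tau)\,m(t)\,dt\;>\;0,\qquad x>b.
\end{equation}
Since $(e^{\tau x}f)'=\tau e^{\tau x}h>0$, the limit $f(b+)$ exists. It is zero
because $\E[(\X_\al-b)^{-1}]<\infty$. Hence
\begin{equation}\label{conv}
f(x)\;=\;\int_b^x\tau e^{-\tau(x-y)}\,h(y)\,dy,\qquad x>b.
\end{equation}
Integrating (\ref{conv}) in $x$ shows that $h$ is a probability density on
$(b,\infty)$. Integrating (\ref{h}) then shows that
$e^{-bt}(t^{-1}-\tau^{-1})\,m(t)$ is a probability density, and (\ref{h}) says
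that $h$ is the density of $b+\LL_2/\Th$. Thus (\ref{conv}) is the required
identity in law.
\end{proof}

By Proposition \ref{Split} and Lemma \ref{GS}, $\X_\al$ is an independent sum
of three ID random variables, and so it is ID. \qed

\subsubsection{The remaining cases with $\al\le1$}

For $\al=1$, equation (\ref{Eq}) gives $G_{1,\rho}(z)=1/(z+e^{\ii\pi\rho})$.
Thus $\C=\X_{1,\rho}$ has the Cauchy law with centre $-\cos(\pi\rho)$ and scale
$\sin(\pi\rho)$, a point mass if $\rho\in\{0,1\}$. It is ID, and
$$\E[e^{\ii t\C}]\;=\;e^{-\kappa t},\quad t\ge0,\qquad
\text{where }\kappa=\ii e^{-\ii\pi\rho}\text{ has }\Re(\kappa)\ge0.$$

Now let $\al<1$. Since $\X_{\al,0}\elaw-\X_\al$, we may assume $0<\rho<1$. Take
$\C$ independent of $\X_\al$ and set $\omega=e^{\ii\pi(1-\rho)}$. For $|z|>b$
and $0<\arg z<\pi\rho$ we have $\omega z\in\CC^+$. Conditioning on $\X_\al$ and
using Lemma \ref{Series} twice, we find
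$$\E\Big[\frac1{z-\X_\al\C}\Big]=\E\Big[\frac1{z+e^{\ii\pi\rho}\X_\al}\Big]
=\omega\,G_{\al,1}(\omega z)=z^{-1}\Phi_\al(e^{\ii\pi\al\rho}z^{-\al})=G_{\al,\rho}(z).$$
Hence $\X_{\al,\rho}\elaw\X_\al\C$. Given $k\ge1$, the previous case shows that
$\X_\al$ is distributed as the sum of $k$ independent copies of some $\Y$,
which is necessarily non-negative. Taking $\Y$ independent of $\C$, we obtain
$$\E[e^{\ii t\X_\al\C}]\;=\;\E[e^{-\kappa t\X_\al}]\;=\;\E[e^{-\kappa t\Y}]^k
\;=\;\E[e^{\ii t\Y\C}]^k,\qquad t\ge0.$$
The two extreme members also agree for $t<0$, by conjugation. So
$\X_{\al,\rho}$ is ID. \qed

\subsubsection{The case $\al>1$ and $\rho=1/2$}

The variable $\X=\X_{\al,1/2}$ is symmetric, so its characteristic function
$\psi$ is real and even. For $y>0$ set
$$g(y)\;=\;\ii\,G_{\al,1/2}(\ii y)\;=\;\E\Big[\frac{y}{y^2+\X^2}\Big]
\;=\;\int_0^\infty e^{-yt}\,\psi(t)\,dt.$$
Then $g>0$, and (\ref{Eq}) becomes $yg=1-g^\al$. In particular $g<1$. Hence
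$u=g^\al$ tends to $1$ as $y\to0$, and it solves $u=1-yu^{1/\al}$. By
(\ref{Lag}), for small $y>0$,
$$g(y)\;=\;\frac{1-\Phi_{1/\al}(y)}{y}\;=\;\sum_{n\ge1}a_n(1/\al)\,(-y)^{n-1}.$$
Suppose that $\X$ is ID. Then $\psi$ has no zero \cite[Lemma 7.5]{Sa}, so it is
positive. Differentiating $n-1$ times and letting $y\downarrow0$, we get by
monotone convergence
$$(n-1)!\;a_n(1/\al)\;=\;\int_0^\infty t^{n-1}\psi(t)\,dt\;>\;0,\qquad n\ge1.$$
But $a_n(1/\al)$ has the sign of $1/\Ga(2-\delta n)$, where
$\delta=1-1/\al\in(0,1/2]$. For the smallest $n$ with $\delta n\ge2$, the number
$2-\delta n$ lies in $(-1/2,0]$, where $1/\Ga\le0$. This contradiction
completes the proof of Theorem \ref{Main}. \qed

\begin{remark}\label{Credit}
(a) The series (\ref{f}) is a case of Theorem 1.7 of Hasebe and Kuznetsov
\cite{HK}, who obtain it by Mellin inversion, and the support of $\X_\al$ was
found by Biane in the appendix to \cite{BP}. The factorization
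$\X_{\al,\rho}\elaw\X_\al\C$ and its verification on Cauchy transforms are also
from \cite{HK}. Its use for the two-sided case is from \cite{HSW}, as is the
plan of proving (b) through a zero of $\psi$. The Taylor coefficients of $g$
are equivalent to values of the Mellin transform of $\psi$ computed in
\cite{HK}.

(b) For finite signed mixtures of exponentials, the idea that one change of
sign is compatible with infinite divisibility goes back to Steutel \cite{St}.
Sums of exponential variables and a mixture of exponentials were studied by
Simon \cite{Si}, and the operator $f\mapsto f+f'/\tau$ appears in \cite{KS}.
The existence of a decomposition as in Proposition \ref{Split} also follows
from Theorem 4 (a) in \cite{HSW} together with Theorem 1.13 in \cite{KS}.

(c) The closest antecedent of (\ref{Key}) that we know is in the proof of
Theorem 2 in \cite{HSW}. There the imaginary part, on the cut, of the Laplace
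transform of a Kanter variable is expanded in a series with non-negative
coefficients. The contribution of the present note is to notice the single
change of sign in (\ref{f}), and to read both halves of Theorem \ref{Main}
directly from the signs of the coefficients.
\end{remark}

\section{Further results}\label{Further}

\subsection{The shape of the one-sided densities}

The inequality (\ref{Key}) also gives Theorem 4 (a) of \cite{HSW}, which states
that $f$ is whale-shaped.

\begin{corollary}
For $\al\in(0,1)$, the density $f$ of $\X_\al$ is positive on $(b,\infty)$ and
tends to zero at both ends. For every $k\ge1$, the derivative $f^{(k)}$ has
exactly one zero in $(b,\infty)$.
\end{corollary}

\begin{proof}
Positivity and $f(b+)=0$ were seen in the proof of Proposition \ref{Split}. By
(\ref{f}), $f$ and all its derivatives tend to zero at infinity. Rolle's
theorem and induction thus give a zero of each $f^{(k)}$, $k\ge1$. It is
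unique, because by (\ref{Key}) every term of
$$(-1)^k\,x^{k+1+\al/\be}f^{(k)}(x)\;=\;\sum_{n\ge1}c_n\,\Ga(1+\al n+k)\,x^{(\al/\be)(1-\be n)}$$
is non-decreasing in $x$, and the first is strictly increasing.
\end{proof}

\subsection{The Kanter random variable}

To relate our argument to the original one, let us now take (\ref{Kanter}) for
granted. Since $\U^{1-1/\al}$ has the Pareto density $(\al/\be)\,y^{-1-\al/\be}$
on $(1,\infty)$, the variable $\K_\al$ has density
$(\be/\al)\,x^{-\al/\be}\,(x^{1+\al/\be}f(x))'$ on $(b,\infty)$. By (\ref{f})
and (\ref{Key}), this density equals
$$\frac1{\pi^2}\sum_{n\ge1}\frac{\Ga(1+\al n)\,\Ga(\be n)\,\sin^2(\pi\be n)}{n!}\;x^{-\al n-1},
\qquad x>b.$$
It is a sum of CM functions, and hence is CM. So the property from \cite{JS} on
which the earlier proofs rest is itself a consequence of (\ref{Key}).

\begin{thebibliography}{99}

\bibitem{BP} H.~Bercovici and V.~Pata. Stable laws and domains of attraction in
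free probability theory. With an appendix by P.~Biane. {\em Ann. of Math.}
{\bf 149}, 1023--1060, 1999.

\bibitem{BV} H.~Bercovici and D.~Voiculescu. Free convolution of measures with
unbounded support. {\em Indiana Univ. Math. J.} {\bf 42}, 733--773, 1993.

\bibitem{Go} C.~Goldie. A class of infinitely divisible random variables.
{\em Proc. Cambridge Philos. Soc.} {\bf 63}, 1141--1143, 1967.

\bibitem{HM} U.~Haagerup and S.~M\"oller. The law of large numbers for the free
multiplicative convolution. In {\em Operator Algebra and Dynamics}, Springer
Proc. Math. Stat. {\bf 58}, 157--186, 2013.

\bibitem{HK} T.~Hasebe and A.~Kuznetsov. On free stable distributions.
{\em Electron. Commun. Probab.} {\bf 19}, no.~56, 1--12, 2014.

\bibitem{HSW} T.~Hasebe, T.~Simon and M.~Wang. Some properties of the free
stable distributions. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 56},
296--325, 2020. Our references are to the preprint arXiv:1805.01133 of May 2018.

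\bibitem{JS} W.~Jedidi and T.~Simon. Further examples of GGC and HCM densities.
{\em Bernoulli} {\bf 19}, 1818--1838, 2013.

\bibitem{Ka} M.~Kanter. Stable densities under change of scale and total
variation inequalities. {\em Ann. Probab.} {\bf 3}, 697--707, 1975.

\bibitem{Kr} G.~K.~Kristiansen. A proof of Steutel's conjecture.
{\em Ann. Probab.} {\bf 22}, 442--452, 1994.

\bibitem{KS} M.~Kwa\'snicki and T.~Simon. Characterisation of the class of
bell-shaped functions. arXiv:1910.07752.

\bibitem{Sa} K.~Sato. {\em L\'evy Processes and Infinitely Divisible
Distributions.} Cambridge University Press, 1999.

\bibitem{Si} T.~Simon. Positive stable densities and the bell-shape.
{\em Proc. Amer. Math. Soc.} {\bf 143}, 885--895, 2015.

\bibitem{St} F.~W.~Steutel. Note on the infinite divisibility of exponential
mixtures. {\em Ann. Math. Statist.} {\bf 38}, 1303--1305, 1967.

\bibitem{Wa} M.~Wang. Infinite divisibility of powers of positive stable random
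variables. arXiv:2609.31802, 2026.

\bibitem{Wr} E.~M.~Wright. The asymptotic expansion of the generalized Bessel
function. {\em Proc. London Math. Soc.} (2) {\bf 38}, 257--270, 1935.

\end{thebibliography}

\end{document}
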